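\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bA{{\mathbb A}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cI{{\mathcal I}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\tX{{\widetilde X}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\dv{{\rm div}}
\newcommand\id{{\rm id}}
\newcommand\red{{\rm red}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Cl{{\rm Cl}}
\newcommand\End{{\rm End}}
\newcommand\GL{{\rm GL}}
\newcommand\PGL{{\rm PGL}}
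\newcommand\Pic{{\rm Pic}}

\title{On the Jordan property for complete algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider complete algebraic varieties in any characteristic,
possibly singular and non-projective. We show that the group of
components of the automorphism group acts with finite kernel on a
lattice of Weil divisor classes, although it may act with infinite
kernel on the N\'eron--Severi group. We deduce that the automorphism
group is $p$-Jordan in characteristic $p > 0$, with the optimal
exponent $3$. The results hold for all proper schemes, and for all
varieties whose normalization has only finite-dimensional linear
systems.
\end{abstract}

\section{Introduction}
\label{sec:int}

We work over an algebraically closed field $k$ of characteristic
$p \geq 0$. The schemes whose automorphisms we study are separated and
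of finite type over $k$; varieties are integral. A \emph{family of
automorphisms} of a scheme $X$ is an automorphism of $Z \times X$ over
$Z$, where $Z$ is a variety. The members of the families that contain
the identity form a normal subgroup $\Aut^o(X)$ of $\Aut(X)$. We denote
the quotient by $\pi_0 \Aut(X)$. When $X$ is proper, these are the
neutral component and the group of components of the automorphism group
scheme (see \cite[Thm.~3.7]{Matsumura-Oort}).

If $X$ is projective, then $\pi_0 \Aut(X)$ acts on the N\'eron--Severi
lattice with finite kernel (see e.g.\ \cite{Brion-Notes}). This is the
algebraic counterpart of a theorem of Fujiki and Lieberman on compact
K\"ahler manifolds (see \cite{Fujiki, Lieberman}), and it reduces many
questions on $\Aut(X)$ to algebraic groups and to $\GL_r(\bZ)$. One of
them is Popov's problem of deciding when $\Aut(X)$ is \emph{Jordan},
that is, when its finite subgroups have normal abelian subgroups of
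bounded index (see \cite{Popov}). Meng and Zhang \cite{Meng-Zhang}
proved this for projective varieties in characteristic $0$. For $p > 0$,
Hu \cite{Hu} showed that the automorphism group of a projective variety
is \emph{$p$-Jordan}: for some constants $J$ and $e$, every finite
subgroup $F$ has a normal abelian subgroup of order prime to $p$ and of
index at most $J \, |F|_p^e$. Here $|F|_p$ is the order of a Sylow
$p$-subgroup.

Do these results survive without an ample line bundle? Over the complex
numbers, the Jordan property is due to Meng, Perroni and Zhang
\cite{MPZ} for all reduced compact spaces in Fujiki's class
$\mathcal{C}$. Also, Jia and Meng \cite{Jia-Meng} extended the
Fujiki--Lieberman theorem to the manifolds in that class. Their
arguments use resolution of singularities and K\"ahler geometry. To our
knowledge, both questions have remained open for complete varieties in
positive characteristic. We settle them here, by an argument that only
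needs a weak form of completeness.

Denote by $\tX$ the normalization of $X_{\red}$, and by $K$ its ring of
rational functions. For a Weil divisor $D$ on $\tX$, we put
$L(D) := H^0(\tX, \cO_{\tX}(D)) \subset K$.

\begin{definition}\label{def:pc}
The scheme $X$ is \emph{pseudo-complete} if $L(D)$ is
finite-dimensional for every Weil divisor $D$ on $\tX$.
\end{definition}

Every proper scheme is pseudo-complete. A similar condition, for vector
bundles, appears in \cite{Borne-Vistoli}.

Let $N(X)$ be the quotient of the class group $\Cl(\tX)$ by the common
kernel of all homomorphisms $\Cl(\tX) \to \bZ$. We shall see that this
is the group of Weil divisors on $\tX$ modulo algebraic equivalence and
torsion. We say that $D$ is \emph{big} if every element of $K$ can be
written as $v/w$, where $v,w \in L(nD)$ for some $n \geq 1$, and $w$ is
invertible in $K$. Big divisors always exist. Our first result is:

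\begin{theorem}\label{thm:comp}
Let $X$ be a proper scheme, or a pseudo-complete variety.

{\rm (i)} $\Aut^o(X)$ is a connected algebraic group, acting
algebraically on $X$.

{\rm (ii)} $N(X)$ is a free abelian group of finite rank, on which
$\Aut^o(X)$ acts trivially.

{\rm (iii)} The class in $N(X)$ of any big divisor has a finite
stabilizer in $\pi_0 \Aut(X)$. In particular, the homomorphism
$\pi_0 \Aut(X) \to \GL(N(X))$ has a finite kernel.
\end{theorem}

Section \ref{sec:comp} contains the proof. Weil divisors modulo
algebraic equivalence were used in a related way by Prokhorov and
Shramov \cite{PS} and by Cantat and de Cornulier \cite{CC}, for
birational transformations of projective varieties. Stabilizers of big
classes on K\"ahler manifolds were treated in \cite{DHZ}.

Line bundles do not suffice in (iii): Example \ref{subsec:ex}.1 gives a
complete normal fourfold for which $\pi_0 \Aut(X)$ acts on the
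N\'eron--Severi group with infinite kernel. Nor can pseudo-completeness
be weakened to the condition $\cO(X) = k$, by Example
\ref{subsec:ex}.3.

We next turn to finite subgroups. When $p = 0$, we agree that
$|F|_p = 1$, that $p$-groups are trivial, and that every positive
integer is prime to $p$.

\begin{theorem}\label{thm:jordan}
Let $X$ be a proper scheme, or a pseudo-complete variety. There is a
constant $J = J(X)$ such that every finite subgroup $F$ of $\Aut(X)$
has a normal abelian subgroup of order prime to $p$ and of index at most
\[ J \, |F|_p^3. \]
\end{theorem}

This is proved in Subsection \ref{subsec:jordan}, by reduction to the
theorems of Jordan and of Larsen and Pink on linear groups. For $p > 0$,
the exponent cannot be lowered even for $X = \bP^1$. Indeed,
$\PGL_2(\bF_q)$ has order $q^3 - q$, and has no nontrivial normal
abelian subgroup if $q \geq 4$. The theorem extends to integral proper
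algebraic spaces, see Example \ref{subsec:ex}.2. Our method relies on
divisors, and gives no information on the Jordan property for arbitrary
compact complex manifolds.

Further consequences are obtained in Subsection \ref{subsec:cor}:

\begin{corollary}\label{cor:cons}
Let $X$ be a proper scheme, or a pseudo-complete variety.

{\rm (i)} The torsion subgroups of $\pi_0 \Aut(X)$ are finite, of
bounded order. Every subgroup of $\pi_0 \Aut(X)$ is virtually solvable
or contains a free group of rank $2$.

{\rm (ii)} Every finitely generated torsion subgroup of $\Aut(X)$ is
finite.

{\rm (iii)} If $X$ is smooth and $\ell \neq p$ is a prime, then the
automorphisms acting trivially on $H^2(X,\bQ_{\ell})$ lie in finitely
many cosets of $\Aut^o(X)$.

{\rm (iv)} If $X$ comes from a proper scheme $X_0$ over a finite field,
then the finite groups of automorphisms of $X_0$ over that field have
bounded order.
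\end{corollary}

\section{Proof of Theorem \ref{thm:comp}}
\label{sec:comp}

\subsection{Divisor classes}
\label{subsec:div}

We begin with a substitute for the boundedness of numerically trivial
line bundles. It holds without any completeness assumption.

\begin{proposition}\label{prop:div}
Let $X$ be a scheme.

{\rm (i)} $N(X)$ is free of finite rank, and $\Aut^o(X)$ acts trivially
on it.

{\rm (ii)} There exist an integer $m \geq 1$ and a Weil divisor $B$ on
$\tX$ with the following property: for every Weil divisor $\Delta$ whose
class in $N(X)$ is zero, $B + m \Delta$ is linearly equivalent to an
effective divisor.
\end{proposition}

\begin{proof}
Let $Y$ be a connected component of $\tX$. By de Jong's theorem
\cite[Thm.~4.1]{deJong}, there exist a smooth projective variety $W$, a
dense open subset $Y'$ of $W$, and a proper, surjective, generically
finite morphism $\pi : Y' \to Y$. Let $e$ be its degree. Restriction to
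$Y'$ followed by $\pi_*$ gives a homomorphism
\[ \rho : \Pic(W) \longrightarrow \Cl(Y) \]
which sends effective classes to effective classes. As $Y$ is normal,
$\pi$ is finite and flat over the generic point of each prime divisor.
Thus, the image of $\rho$ contains $e \, \Cl(Y)$.

Put $C := \rho(\Pic^o(W))$ and $M := \Cl(Y)/C$. The group $C$ is
divisible, being a quotient of the group of points of an abelian
variety. Since the N\'eron--Severi group of $W$ is finitely generated,
so is $eM$. Hence the torsion subgroup $M_{\rm tors}$ is killed by some
integer $m \geq 1$. Moreover, multiplication by $e$ embeds
$M/M_{\rm tors}$ in a finitely generated group, so that
$M/M_{\rm tors}$ is free of finite rank. Every homomorphism
$\Cl(Y) \to \bZ$ kills $C$, and then $M_{\rm tors}$. It follows that
$N(Y) = M/M_{\rm tors}$. Also, the class of $m \Delta$ lies in $C$
whenever $\Delta$ vanishes in $N(Y)$.

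By Serre's theorem, applied to a Poincar\'e bundle on
$W \times \Pic^o(W)$, there is an ample class $B'$ on $W$ such that
$B' + P$ is globally generated for all $P \in \Pic^o(W)$. Then
$\rho(B') + c$ is effective for all $c \in C$. Taking the sum of the
classes $\rho(B')$ and a common multiple of the integers $m$, over all
components $Y$, we obtain (ii) and the first assertion of (i).

The algebraically trivial classes in $\Cl(\tX)$ form a divisible
subgroup, since it is generated by images of Jacobians of curves (see
\cite[Ex.~19.1.2]{Fulton}). So they vanish in $N(X)$. As each group $C$
consists of such classes, this gives the description of $N(X)$ stated in
the introduction.

Finally, any two points of a variety lie in the image of a smooth
connected curve. So every $g \in \Aut^o(X)$ belongs to a family which
contains the identity and is parametrized by such a curve $Z$. This
family lifts to $Z \times \tX$, the normalization of
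$Z \times X_{\red}$. Thus, $g^*D$ is algebraically equivalent to $D$ for
any Weil divisor $D$ on $\tX$.
\end{proof}

\subsection{Bounded sets of automorphisms}
\label{subsec:bounded}

We say that a subset of $\Aut(X)$ is \emph{bounded} if it is covered by
the members of finitely many families. All members of one family have
the same image in $\pi_0 \Aut(X)$; hence a bounded subset has a finite
image there.

\begin{proposition}\label{prop:bounded}
Let $X$ be a reduced pseudo-complete scheme, and $D$ a big divisor on
$\tX$. Then the stabilizer in $\Aut(X)$ of the class of $D$ in $N(X)$ is
bounded.
\end{proposition}

\begin{proof}
Choose a dense affine open subset $U$ of $X$, and generators
$f_1,\ldots,f_r$ of the algebra $\cO(U)$. Note in passing that any
effective divisor which bounds the poles of all the $f_i$ is big.

Since $D$ is big, we may write $f_i = u_i/w_i$ with
$u_i, w_i \in L(n_i D)$ and $w_i \in K^{\times}$. Replace $D$ with
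\[ (n_1 + \cdots + n_r) D + \dv(w_1 \cdots w_r). \]
This does not change the stabilizer, as $N(X)$ is torsion-free. We may
thus assume that $D$ is effective, and that $f_1,\ldots,f_r \in L(D)$.

With $m$ and $B$ as in Proposition \ref{prop:div}, consider the
finite-dimensional space
\[ V := L(B + mD). \]
Let $g \in \Aut(X)$ fix the class of $D$. Applying that proposition to
$\Delta = D - g^*D$, we find $s \in K^{\times}$ such that
\[ \dv(s) + B + mD \geq m \, g^*D \geq g^*D. \]
Hence $s \, L(g^*D) \subset V$. But $L(g^*D)$ contains
$1, g^*f_1, \ldots, g^*f_r$. So there exist $v_0,\ldots,v_r \in V$ such
that
\begin{equation}\label{eq:frac}
v_0 \in K^{\times} \quad \text{and} \quad
g^*f_i = \frac{v_i}{v_0} \quad (i = 1, \ldots, r).
\end{equation}
The space $V$ is independent of $g$, and we conclude by Lemma
\ref{lem:families}.
\end{proof}

\begin{lemma}\label{lem:families}
Let $X$ be a reduced scheme, $U$ a dense affine open subset,
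$f_1,\ldots,f_r$ generators of $\cO(U)$, and $V$ a finite-dimensional
subspace of $K$. Then the automorphisms $g$ which satisfy
\eqref{eq:frac} for some $v_0,\ldots,v_r \in V$ form a bounded set.
\end{lemma}

\begin{proof}
We view $U$ as a closed subscheme of $\bA^r$ by means of the $f_i$. Let
$T$ be the open subset of the affine space $V^{r+1}$ consisting of the
$t = (v_0,\ldots,v_r)$ with $v_0 \in K^{\times}$. Let $S \subset T(k)$
be the set of those $t$ for which some automorphism $g_t$ satisfies
\eqref{eq:frac}. This $g_t$ is unique, because $X$ is reduced and
separated.

By Noetherian induction, it is enough to prove the following: if $Z$ is
a closed subvariety of $T$ in which $S \cap Z$ is dense, then, after
replacing $Z$ with a dense open subset, the $g_t$ with $t \in S \cap Z$
belong to one family.

Choose a dense open subset $U_0$ of $X$ on which all elements of $V$ are
regular, and put
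\[ \Omega := \{ (t,x) \in Z \times U_0 \; : \; v_0(x) \neq 0 \}. \]
Then $\Omega$ is reduced, and each fiber $\Omega_t$ is dense in $X$. The
functions $v_i/v_0$ define a morphism $\varphi : \Omega \to \bA^r$. For
$t \in S \cap Z$, the morphisms $\varphi_t$ and $g_t$ agree on a dense
open subset of $\Omega_t$. So $\varphi_t$ takes its values in $U$, and
is the restriction of $g_t$. The union of these fibers $\Omega_t$ is
dense in $\Omega$, since the projection $\Omega \to Z$ is open.
Therefore, $\varphi$ factors through $U$.

Let $W$ be the closure of the graph of $\varphi$ in
$Z \times X \times X$, with its reduced structure. It contains $\Omega$
as a dense open subscheme. The generic fiber of $W \to Z$ is reduced,
and has a dense open subscheme which is geometrically reduced; hence it
is geometrically reduced. Shrinking $Z$, we may thus assume that every
fiber $W_t$ is reduced and contains $\Omega_t$ as a dense subset (see
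\cite[IV, 9.5.3, 9.7.7]{EGA}). Then $W_t$ is the graph of $g_t$ for all
$t \in S \cap Z$.

Consider the two projections $p_1, p_2 : W \to Z \times X$. The points
of $Z$ over which both induce isomorphisms of fibers form a
constructible set (see \cite[IV, 9.6.1]{EGA}). This set contains
$S \cap Z$, and hence the generic point of $Z$. After shrinking $Z$
again, $p_1$ and $p_2$ are isomorphisms (see \cite[IV, 8.10.5]{EGA}).
Now $p_2 \circ p_1^{-1}$ is the required family.
\end{proof}

\subsection{Completion of the proof}
\label{subsec:end}

Assertion (ii) is contained in Proposition \ref{prop:div}.

\medskip

\noindent
(i) For proper $X$, the reduced neutral component of the automorphism
group scheme is the desired group. For a pseudo-complete variety, we use
a theorem of Ramanujam (see \cite{Ramanujam}, and \cite{CKRS} for a
recent account). Let $H$ be a group of automorphisms of a variety.
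Suppose that every element of $H$ is joined to the identity by a family
in $H$, and that the families in $H$ with pairwise distinct members have
bounded dimension. Then $H$ is a connected algebraic group, acting
algebraically.

The first condition holds for $H = \Aut^o(X)$ by definition. By
Propositions \ref{prop:div} and \ref{prop:bounded}, this group is
covered by finitely many families, with parameter spaces
$Z_1,\ldots,Z_n$. Let $(g_y)_{y \in Y}$ be a family in $H$ with
pairwise distinct members. The sets
\[ R_i := \{ (y,z) \in Y \times Z_i \; : \; g_y = g_z \} \]
are closed, since $X$ is separated. Each $R_i$ maps injectively to
$Z_i$, and their images cover $Y$. Thus,
$\dim(Y) \leq \max_i \dim(Z_i)$, which is the second condition.

\medskip

\noindent
(iii) If $X$ is reduced, this follows from Proposition
\ref{prop:bounded}. It remains to treat a proper, nonreduced scheme $X$.
By the same proposition, it suffices to check that the automorphisms of
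$X$ which restrict to members of a given family $(g_z)_{z \in Z}$ on
$X_{\red}$ have a finite image in $\pi_0 \Aut(X)$.

Let $\cI$ be the ideal sheaf of the graph of that family, viewed as a
closed subscheme of $Z \times X \times X$. Choose $n$ such that the
nilradical $\cN$ of $\cO_X$ satisfies $\cN^n = 0$, and let $W$ be the
subscheme defined by $\cI^n$. The first projection $W \to Z \times X$ is
proper and bijective, hence finite. So $W$ is the spectrum of a coherent
$\cO_{Z \times X}$-algebra $\cA$.

If $g \in \Aut(X)$ restricts to $g_z$, then the morphism
$(z, \id, g) : X \to Z \times X \times X$ pulls $\cI$ back into $\cN$.
It therefore factors through $W$, and gives a section of $W_z \to X$.

These sections are parametrized by a scheme of finite type over $Z$.
Indeed, as $X$ is proper, the functor of module homomorphisms from a
coherent sheaf on $Z \times X$ to the structure sheaf is represented by
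an affine $Z$-scheme of finite type (see \cite[Tag 08K6]{Stacks}). We
apply this to $\cA$, to $\cA \otimes \cA$ and to $\cO_{Z \times X}$. It
follows that the algebra homomorphisms from $\cA$ to the structure sheaf
form a closed subscheme $H$ of the first of these schemes.

Composing the universal section with the second projection, we get an
endomorphism of $H \times X$ over $H$. The locus $H'$ over which it is
an automorphism is open in $H$ (see \cite[III, 4.6.7]{EGA}). As $H'$ is
of finite type, its image in the automorphism group scheme meets
finitely many components. This image contains all the automorphisms $g$
under consideration, which completes the proof.

\subsection{Examples}
\label{subsec:ex}

We fix an elliptic curve $E$.

\medskip

\noindent
{\bf 2.4.1}
We show that $N(X)$ cannot be replaced with the N\'eron--Severi group of
line bundles. Building on a construction of Raynaud, Brion obtained a
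complete normal threefold $Y$ with a faithful action of $E$ and with
trivial Albanese variety (see \cite[Ex.~2.3.3]{Brion}). Consider
\[ X := Y \times E, \qquad g(y,a) := (a \cdot y, a). \]
By Blanchard's lemma (see \cite[Prop.~4.2.1]{BSU}), every element of
$\Aut^o(X)$ permutes the fibers of the projection $X \to Y$. The
automorphism $g^n$ does not do so for $n \neq 0$. Thus, $g$ has infinite
order in $\pi_0 \Aut(X)$.

As $Y$ is normal and complete, $\Pic^o(Y)_{\red}$ is dual to the
Albanese variety, and hence is trivial. By the seesaw principle, every
line bundle on $X$ is therefore of the form $L \boxtimes M$. In
particular, the pull-back of $L$ under the action map $Y \times E \to Y$
is $L \boxtimes M_L$, where $M_L$ is the pull-back of $L$ under any
orbit map $E \to Y$. Moving the base point along its orbit, we see that
$M_L$ is invariant under translations; so it has degree $0$. Since
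\[ g^*(L \boxtimes M) \cong L \boxtimes (M \otimes M_L), \]
the automorphism $g$ acts trivially on line bundles modulo algebraic
equivalence.

\medskip

\noindent
{\bf 2.4.2}
Removing a closed subset of codimension at least $2$ from a complete
normal variety does not change the spaces $L(D)$, and hence yields a
pseudo-complete variety.

Likewise, let $Y$ be an integral proper algebraic space, and $X$ the
largest open subscheme of its normalization. The complement of $X$ has
codimension at least $2$. So each sheaf $\cO_X(D)$ extends to a coherent
reflexive sheaf with the same sections, and $X$ is a pseudo-complete
variety. As $\Aut(Y)$ embeds in $\Aut(X)$, Theorem \ref{thm:jordan}
holds for $Y$ as well.

\medskip

\noindent
{\bf 2.4.3}
Theorem \ref{thm:comp} (iii) may fail for a smooth variety on which all
regular functions are constant. Assume that $A := E \times E$ has a
point $a$ of infinite order. Let
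\[ L := \cO_E(0) \boxtimes \cO_E(0)^{-1}, \qquad
P := t_a^*L \otimes L^{-1}, \]
where $t_a$ is the translation by $a$, and $\cO_E(0)$ is the line bundle
of the origin. Then $P \in \Pic^o(A)$ has infinite order. Let $X \to A$
be the $\bG_m^2$-torsor associated with $(L,P)$. The line bundle
$L^i \otimes P^j$ has no nonzero section unless $i = j = 0$; hence
$\cO(X) = k$.

The isomorphisms $t_a^*L \cong L \otimes P$ and $t_a^*P \cong P$ lift
$t_a$ to the automorphism
\[ g : X \longrightarrow X, \quad
(x, u, v) \longmapsto (x + a, u \otimes v, v). \]
Since $\Cl(X)$ is a quotient of $\Pic(A)$, this automorphism acts
trivially on $N(X)$.

Every morphism from a torus to $A$ is constant, so that every
automorphism of $X$ permutes the fibers over $A$. The resulting
isomorphisms of torsors have a linear part in
$\Aut_{\rm gp}(\bG_m^2) = \GL_2(\bZ)$, which is constant in families.
This defines a homomorphism $\pi_0 \Aut(X) \to \GL_2(\bZ)$, sending $g$
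to a nontrivial unipotent matrix. Thus, $g$ has infinite order in
$\pi_0 \Aut(X)$.

\section{Proofs of Theorem \ref{thm:jordan} and Corollary \ref{cor:cons}}
\label{sec:jordan}

\subsection{Proof of Theorem \ref{thm:jordan}}
\label{subsec:jordan}

We use the following result, due to Jordan for $p = 0$ and to Larsen and
Pink \cite[Thm.~0.4]{Larsen-Pink} for $p > 0$. For each $n$, there is a
constant $J'(n)$ such that every finite subgroup $F$ of $\GL_n(k)$ has a
normal abelian subgroup of order prime to $p$ and of index at most
$J'(n) \, |F|_p^3$.

By Theorem \ref{thm:comp}, the group $G := \Aut^o(X)$ is a connected
algebraic group, and $\pi_0 \Aut(X)$ maps to some $\GL_r(\bZ)$ with
finite kernel. By Minkowski's lemma, the kernel of
$\GL_r(\bZ) \to \GL_r(\bZ/3\bZ)$ is torsion-free. So there is an integer
$m$ which bounds the order of every torsion subgroup of
$\pi_0 \Aut(X)$.

Let $F$ be a finite subgroup of $\Aut(X)$. Then $F^o := F \cap G$ is a
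normal subgroup of index at most $m$. Take the representation
$\rho : G(k) \to \GL_n(k)$ of Lemma \ref{lem:rep}, restrict it to $F^o$,
and induce it to $F$. The kernel $C$ of the induced representation lies
in $F^o \cap \ker(\rho)$. Hence $C$ is a $p$-group, central in $F^o$.

The group $\bar{F} := F/C$ embeds in $\GL_{mn}(k)$. It thus has a normal
abelian subgroup $\bar{H}$ of order prime to $p$, with
\[ [\bar{F} : \bar{H}] \leq J'(mn) \, |\bar{F}|_p^3. \]
Let $H'$ be the intersection of $F^o$ with the preimage of $\bar{H}$.
Then $H'$ is normal in $F$, and is a central extension of an abelian
group of order prime to $p$ by the $p$-group $C$. In particular, $H'$ is
nilpotent, and $H' = C \times H$ with $H$ abelian of order prime to $p$.
The subgroup $H$ is characteristic in $H'$, and hence normal in $F$.
Finally,
\[ [F : H] \leq m \, [\bar{F} : \bar{H}] \, |C|
\leq m \, J'(mn) \, |\bar{F}|_p^3 \, |C|
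\leq m \, J'(mn) \, |F|_p^3. \]
So we may take $J = m \, J'(mn)$.

\begin{lemma}\label{lem:rep}
Let $G$ be a connected algebraic group. There exist $n \geq 1$ and a
homomorphism of abstract groups $\rho : G(k) \to \GL_n(k)$ whose kernel
is central, and contains no nontrivial element of finite order prime
to $p$.
\end{lemma}

\begin{proof}
We identify algebraic groups with their groups of $k$-points, and use
three structure results (see \cite[Chap.~2, Thm.~3.2.3,
Prop.~5.4.1]{BSU}). By Chevalley's theorem, there is a surjective
homomorphism $\alpha : G \to A$ to an abelian variety, with connected
linear kernel $G_{\aff}$. By Rosenlicht's theorem,
$G = G_{\aff} \, G_{\ant}$, where the largest anti-affine subgroup
$G_{\ant}$ is central. Moreover, $G_{\ant}$ is a semi-abelian variety if
$p > 0$.

Let $H := G_{\aff} \cap G_{\ant}$, a commutative linear algebraic group.
If $p > 0$, let $P$ be its unipotent part. This is a finite $p$-group,
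since the neutral component of $H$ is a torus. If $p = 0$, let $P$ be
trivial. Choose a representation $\sigma : G_{\aff} \to \GL(V)$ with
kernel $P$, where $V$ is nonzero and finite-dimensional.

The subalgebra $R$ of $\End(V)$ generated by $\sigma(H)$ is commutative,
and commutes with $\sigma(G_{\aff})$. Its group of units is divisible.
Indeed, for $p = 0$ this holds for any finite-dimensional commutative
$k$-algebra. For $p > 0$, the elements of $\sigma(H)$ are semisimple, so
that $R$ is a product of copies of $k$. As divisible abelian groups are
injective, $\sigma|_H$ extends to a homomorphism of abstract groups
$\psi : G_{\ant} \to R^{\times}$. The formula
\[ \rho_1(xy) := \sigma(x) \, \psi(y)
\quad (x \in G_{\aff}, \; y \in G_{\ant}) \]
then defines a homomorphism $\rho_1 : G \to \GL(V)$ extending $\sigma$.

Let $d := \dim(A)$. The prime-to-$p$ torsion subgroups of $A$ and of
$(k^{\times})^{2d}$ are isomorphic. By divisibility of $k^{\times}$, we
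may extend such an isomorphism to a homomorphism
$\chi : A \to (k^{\times})^{2d}$. We put
\[ \rho := \rho_1 \oplus (\chi \circ \alpha) :
G \longrightarrow \GL(V \oplus k^{2d}). \]
Then $\ker(\rho) \cap G_{\aff} = P$.

Let $c \in \ker(\rho)$. If $c$ has finite order prime to $p$, then
$\alpha(c) = 0$ by the choice of $\chi$. So $c \in P$, and hence
$c = 1$. For arbitrary $c \in \ker(\rho)$, the morphism
$g \mapsto g c g^{-1} c^{-1}$ takes its values in
$\ker(\rho) \cap G_{\aff} = P$. As $G$ is connected and $P$ is finite,
this morphism is constant. Thus, $c$ is central.
\end{proof}

\subsection{Proof of Corollary \ref{cor:cons}}
\label{subsec:cor}

(i) The first assertion was obtained in Subsection \ref{subsec:jordan}.
For the second, let $\Gamma$ be a subgroup of $\pi_0 \Aut(X)$. By the
Tits alternative \cite{Tits}, its image in $\GL(N(X))$ contains a free
group of rank $2$, or is virtually solvable. In the former case, that
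free group lifts to $\Gamma$. In the latter, $\Gamma$ has a subgroup of
finite index which has a solvable image and centralizes the finite
kernel of $\Gamma \to \GL(N(X))$. This subgroup is solvable.

\medskip

\noindent
(ii) Let $\Gamma$ be a finitely generated torsion subgroup of $\Aut(X)$.
Its subgroups of finite index are finitely generated as well. By (i), we
may thus assume that $\Gamma$ lies in $G = \Aut^o(X)$. Its image in the
abelian variety $G/G_{\aff}$ is finite, so that we may further assume
$\Gamma \subset G_{\aff}$. Then $\Gamma$ is finite by the
Burnside--Schur theorem: finitely generated linear torsion groups are
finite, over any field.

\medskip

\noindent
(iii) Let $g$ act trivially on $H^2(X,\bQ_{\ell})$, and let $L$ be a
line bundle on $X$. Some positive power of $g^*L \otimes L^{-1}$ has
zero Chern class in $H^2(X,\bZ_{\ell}(1))$. By the Kummer sequence, this
power is divisible in $\Pic(X) = \Cl(X)$ by all powers of $\ell$. Hence
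it vanishes in the free group $N(X)$. So $g$ acts trivially on $N(X)$,
and Theorem \ref{thm:comp} (iii) applies.

\medskip

\noindent
(iv) The neutral component of the automorphism group scheme of $X_0$ is
of finite type over a finite field, and hence has finitely many rational
points. Therefore, the map $\Aut(X_0) \to \pi_0 \Aut(X)$ has a finite
kernel, and the assertion follows from (i).

\end{document}
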